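# FIRST-ORDER QUANTUM PHASE TRANSITIONS AND QUANTUM ANNEALING IN FRUSTRATED DECORATED BOND SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decorated bond systems are frustrated Ising models which can pass through paramagnetic, antiferromagnetic, paramagnetic and ferromagnetic phases on cooling. Calculations for a single bond have suggested that a uniform transverse field causes a similar reentrant transition. We treat the whole lattice at zero temperature, with a large fixed number of decorated spins per bond, and prove that the intermediate paramagnetic phase is absent. The two ordered phases meet at a first-order transition, and we obtain its position and the jump of the transverse magnetization. The gap in the symmetric sector is $e^{-\Theta(n)}$ there, where $n$ is the total number of spins. The result holds for generic decorations, which can produce arbitrarily many such transitions. We also prove exponential lower bounds on the time needed to cross the transition by quantum Monte Carlo and by real-time dynamics.

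## 1. Introduction

Many optimization problems amount to finding the ground state of a frustrated Ising model. Simulated annealing searches for this state by lowering the temperature [1], and quantum annealing does so by lowering a transverse field [2]. Both methods are slowed down by phase transitions. To choose between them, one needs to know whether thermal and quantum fluctuations produce the same transitions.

Decorated bond systems are a standard test of this question. Their thermal reentrant transitions are known exactly [3]. Tanaka, Hirano and Miyashita [4] and Tanaka and Tamura [5] found numerically that the correlation across one decorated bond is non-monotonic in the transverse field, as it is in temperature. They inferred that the lattice has a quantum reentrant transition like the thermal one. A single bond, however, cannot tell what lies between the ordered phases.

In this paper we settle this question for large decoration number. The order does change from antiferromagnetic to ferromagnetic, but it changes discontinuously, within an exponentially narrow range of the field.

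Several earlier results are close to ours. If the field acts only on the decorated spins, the system spins are conserved and the model maps onto a classical one [6]. This fails for the uniform field used in annealing. Level crossings caused by nearly free spins are a known obstacle to quantum annealing [7]. Laumann *et al.* [8] found a first-order transition with an exponentially small gap in a translation-invariant Ising ladder, using perturbation theory and exact diagonalization. They also showed that a first-order transition alone does not imply such a gap. Exponentially small gaps have been derived for inhomogeneous free-fermion chains [9], and there is numerical evidence that optimized schedules can bypass them [10].

The rigorous methods we know do not apply directly. Quantum Pirogov–Sinai theory [11] treats small perturbations of a fixed classical model, whereas here the field is comparable to the decorating couplings and the domain wall energy vanishes as the decoration number grows. The large-spin theory of Ref. [12] requires positive temperature. Our proof combines a new operator inequality with Agmon's exponential weights [13] and chessboard estimates [14]. Localization and chessboard bounds were first combined by Fröhlich and Lieb [15], and Kotecký and Shlosman [16] applied chessboard bounds to first-order transitions. Yin and Lucas [17] recently used related many-body WKB bounds to prove symmetry breaking and metastability.

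Section 2 introduces the model and states the phase diagram, and Section 3 proves it. Section 4 treats the two usual implementations of quantum annealing. Section 5 concludes.

## 2. Decorated Bond Systems

### 2.1. Model and thermal fluctuation

We place system spins $\sigma_i$ on the periodic lattice $\Lambda=(\mathbb Z/L)^d$, where $d\ge1$ and $L\ge8$ is a multiple of 4. Each bond $b=\langle ij\rangle$, with $i$ on the even sublattice, carries $N$ identical *cells* of $q$ decorated spins. The Hamiltonian is $\mathcal H=\mathcal H_{\rm c}-\Gamma X$, where $X$ is the sum of the Pauli $x$-matrices of all spins and

$$
\mathcal H_{\rm c}=\sum_{b=\langle ij\rangle}\sum_{\nu=1}^{N}\Big[\alpha\,\hat\sigma_i^z\hat\sigma_j^z-\sum_{l=1}^{q}J_l\,(\hat\sigma_i^z+\varsigma_l\hat\sigma_j^z)\,\hat s^z_{b\nu l}\Big]. \tag{1}
$$

Here $J_l>0$ and $\varsigma_l=\pm1$. We may take $\varsigma_1=1$, since reversing the odd sublattice changes the signs of $\alpha$ and of all $\varsigma_l$. The model of Ref. [5] has $d=2$, $q=1$, $J_1=1$, $\alpha=1/2$ and $N=N_{\rm d}$.

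We write $V=L^d$, and $n=(1+dqN)V$ for the number of spins. For $\Gamma>0$ the ground state $\psi_0$ is unique and positive in the $z$-basis. Its energy is $E_0$, and $\langle\cdot\rangle$ is its expectation value.

At $\Gamma=0$, summing over the decorated spins leaves an Ising model with coupling

$$
K_{\rm eff}=N\Big[\tfrac12\sum_l\varsigma_l\log\cosh(2\beta J_l)-\alpha\beta\Big].
$$

This is continuous in $\beta$. Hence a paramagnetic interval always separates the two kinds of order, and on the square lattice there is no latent heat [18].

### 2.2. Quantum field response of one bond

Fix the two system spins of a bond. A decorated spin of species $l$ is *pinned* by a longitudinal field $\pm2J_l$ if $\sigma_i^z\sigma_j^z=\varsigma_l$, and it is *free* otherwise. Its ground energy is $-R_l$ or $-\Gamma$, respectively, where $R_l=\sqrt{\Gamma^2+4J_l^2}$. Let $e_{\rm F}$ and $e_{\rm A}$ be the ground energies per cell, including the $\alpha$ term, for parallel and antiparallel system spins. Then

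$$
\delta(\Gamma):=e_{\rm F}-e_{\rm A}=2\alpha-\Phi(\Gamma),\qquad \Phi(\Gamma)=\sum_l\varsigma_l(R_l-\Gamma). \tag{2}
$$

Next reverse one system spin and leave the cell in its old ground state. A pinned spin becomes free and has mean excitation energy $\Gamma(R_l-\Gamma)/R_l$. A free spin becomes pinned and has mean excitation energy $R_l-\Gamma$. Let $a_{\rm F}$ and $a_{\rm A}$ be the totals over the cell when the bond was parallel and antiparallel, respectively. Both are positive, and

$$
a_{\rm A}-a_{\rm F}=\sum_l\varsigma_l\frac{(R_l-\Gamma)^2}{R_l}=(\Gamma\Phi)'. \tag{3}
$$

We call the model *generic* if $\alpha\neq0$, $\delta(0)\ne0$, and every positive zero of $\delta$ has $\delta'\neq0$ and $a_{\rm F}\ne a_{\rm A}$. If $\Phi\not\equiv0$, then $\Phi'$ and $(\Gamma\Phi)'$ are nonzero algebraic functions, so all but finitely many values of $\alpha$ are generic. A generic $\delta$ has finitely many zeros.

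At a zero $\Gamma_*$, all configurations of the system spins are degenerate at leading order, and a paramagnet might be expected. However, consider a system spin with $k$ parallel bonds. Its virtual reversal contributes $-g(k)/N$ in second-order perturbation theory, where

$$
g(k)=\frac{\Gamma_*^2}{k\,a_{\rm F}+(2d-k)\,a_{\rm A}}. \tag{4}
$$

From here on, $a_{\rm F}$ and $a_{\rm A}$ are evaluated at $\Gamma_*$. The function $g$ is strictly convex, which favors $k=0$ or $k=2d$. This is only a motivation; the proof in Section 3 uses no perturbation series.

### 2.3. Phase diagram of the lattice

Annealing preserves global spin reversal, permutations of the cells on a bond, and the lattice symmetries. (A symmetry that exchanges the sublattices also reverses the spins with $\varsigma_l=-1$.) Let $\Delta$ be the gap above $\psi_0$ among states invariant under all of these. This excludes the harmless splitting due to spin reversal.

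**Theorem 1.** *Fix a generic model and $\eta>0$. There are $c,C,N_0>0$ such that, for all $N\ge N_0$ and all $L$, each positive zero $\Gamma_*$ of $\delta$ has an associated field $\Gamma_L$ with the following properties. Error terms refer to $N\to\infty$ and are uniform in $L$.*

**(a)** *The limit $\Gamma_{\rm c}=\lim_{L\to\infty}\Gamma_L$ exists, and*

$$
\Gamma_L=\Gamma_*+\frac{\Gamma_*^2\,(a_{\rm F}^{-1}-a_{\rm A}^{-1})}{2d^2\,\delta'(\Gamma_*)\,N^2}+o(N^{-2}).
$$

**(b)** *The derivative of $e_\infty(\Gamma)=\lim_{L\to\infty} E_0/n$ jumps at $\Gamma_{\rm c}$ by $|\delta'(\Gamma_*)|/q+o(1)$ in absolute value.*

**(c)** *At the transition, $e^{-Cn}\le\Delta(\Gamma_L)\le e^{-cn}$.*

**(d)** *The fields $\Gamma_L$ cut $(0,cN]$ into intervals which are alternately ferromagnetic and antiferromagnetic. The first is ferromagnetic exactly when $\delta(0)<0$. At distance at least $e^{-cn}$ from every $\Gamma_L$, these intervals satisfy, respectively,*

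$$
\langle\hat\sigma_i^z\hat\sigma_j^z\rangle\ge1-\eta,\qquad (-1)^{|i-j|}\langle\hat\sigma_i^z\hat\sigma_j^z\rangle\ge1-\eta .
$$

*Here $|i-j|$ is the lattice distance. The bounds hold for all $i,j$ if $d\ge2$, and for neighbors if $d=1$. For $\Gamma\ge CN$, $|\langle\hat\sigma_i^z\hat\sigma_j^z\rangle|\le4\cdot2^{-|i-j|}$.*

The model of Ref. [5] is generic. It has one zero, $\Gamma_*=3/2$, with $a_{\rm F}=3/5$, $a_{\rm A}=1$ and $\delta'=2/5$. Its antiferromagnet therefore turns directly into the ferromagnet at

$$
\Gamma_{\rm c}=\frac32+\frac{15}{32N_{\rm d}^2}+o(N_{\rm d}^{-2}),
$$

where the transverse magnetization per spin jumps by $2/5+o(1)$.

Other cells give at least $r$ first-order transitions, for any prescribed $r$. For $r+1$ distinct values of $J_l$, the functions $R_l-\Gamma$ have distinct branch points and are linearly independent. Some real combination of them thus has alternating signs at $r+1$ positive fields. By rational approximation, so does an integer combination. We realize it as $\Phi$ by repeating species, and take $\alpha$ small and generic.

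## 3. Quantum Fluctuation Effect on the Lattice

The operators $\hat\sigma_i^z$ commute with the excitation energy $W_b\ge0$ of the cells on bond $b$. With $W=\sum_bW_b$, and $e_b=e_{\rm F}$ or $e_{\rm A}$ according to the state of $b$,

$$
\mathcal H=N\sum_be_b+W-\Gamma\sum_i\hat\sigma_i^x .
$$

The ferromagnetic and Néel product states give $E_0\le dNV\min(e_{\rm F},e_{\rm A})$. Let $D_0$ count the bonds with the larger value of $e_b$. Then, for every $\Gamma>0$,

$$
\mathcal H-E_0\ge W+N|\delta|D_0-\Gamma V. \tag{5}
$$

In Sections 3.1–3.3 we fix a zero $\Gamma_*$ and take $\Gamma$ in the window $I=[\Gamma_*-N^{-1/2},\Gamma_*+N^{-1/2}]$. Throughout, $N$ is large. The positive constants $c,C$ may change from line to line but do not depend on $N$, $L$ or $\Gamma$.

### 3.1. Energy of virtual spin flips

We identify the local phase from the decorated spins, since they hardly react to virtual flips. Define

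$$
u_b=\tfrac12(\hat\sigma_i^z+\hat\sigma_j^z),\qquad k_i=\sum_{b\ni i}|u_b|,\qquad m_b=\frac1N\sum_\nu\hat s^z_{b\nu1},\qquad \mu=\frac{2J_1}{R_1(\Gamma_*)} .
$$

Let $z_b$ be the indicator of $|m_b-\mu u_b|\ge\mu/5$, and put $Z=\sum_b z_b$. Let $\chi_b$ equal 0 for $|m_b|\le\mu/4$, equal 1 for $|m_b|\ge3\mu/4$, and be linear in $|m_b|$ in between. If $z_b=0$, then $\chi_b=|u_b|$, and flipping one decorated spin does not change $\chi_b$. Put

$$
\chi_i=\frac1{2d}\sum_{b\ni i}\chi_b,\qquad G_i=\min(\chi_i,1-\chi_i),\qquad G=\sum_iG_i .
$$

The energy assigned to a site by Eq. (4) is

$$
\mathcal E(k)=\tfrac N2\big[ke_{\rm F}+(2d-k)e_{\rm A}\big]-g(k)/N .
$$

Write $\mathcal E_{\rm F}=\mathcal E(2d)$ and $\mathcal E_{\rm A}=\mathcal E(0)$. With $\bar u$ the fraction of parallel bonds, set

$$
Y=V\big[\bar u\,\mathcal E_{\rm F}+(1-\bar u)\mathcal E_{\rm A}-\min(\mathcal E_{\rm F},\mathcal E_{\rm A})\big]\ge0 .
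$$

**Lemma 1.** *There is $c_0>0$ such that for every $\epsilon>0$ there is $\theta>0$ for which, when $N$ is large,*

$$
\mathcal H-E_0\ \ge\ Y+\frac{c_0}{N}G+\theta NZ-\frac{\epsilon}{N}V. \tag{6}
$$

*Proof.* **Step 1: upper bound on $E_0$.** Start from the ferromagnetic product state and replace each $|\sigma_i\rangle$ by $\sqrt{1-y^2}\,|\sigma_i\rangle+y\,|{-\sigma_i}\rangle$, with $y=O(1/N)$. The energy per site is

$$
dNe_{\rm F}+2dNy^2\,(a_{\rm F}+o(1))-2\Gamma y+O(N^{-3}).
$$

Choose $y=\Gamma_*/(2dNa_{\rm F})$, and treat the Néel state in the same way. This gives

$$
E_0\le V\min(\mathcal E_{\rm F},\mathcal E_{\rm A})+o(V/N). \tag{7}
$$

**Step 2: effect of one flip.** Fix $0<\omega<1/4$ and a small $\kappa>0$. Constants in exponents in this proof may depend on them. Let $\pi_b$ project onto $W_b\le\kappa N$. Put $\tilde a_b=a_{\rm F}$ if $b$ is antiparallel and $\tilde a_b=a_{\rm A}$ if it is parallel. We use three commuting projectors:

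- $P_i$ is the product of $\pi_b$ over the bonds at $i$.
- $Q_i$ projects onto the states with $W_b\ge(1-\omega)N\tilde a_b$ for all bonds at $i$.
- $S_i$ is the product of $\pi_b$ over the bonds that contain a neighbor of $i$ but not $i$.

For small $\kappa$ we have $P_iQ_i=0$, and we claim that

$$
\|(1-Q_i)\hat\sigma_i^xP_i\|\le e^{-cN},\qquad \|z_b\pi_b\|\le e^{-cN}. \tag{8}
$$

Fix the system spins. On bond $b$, the range of $\pi_b$ is spanned by product states with at most $\kappa N/(2\Gamma)$ excited spins. There are at most $e^{h(\kappa)N}$ of them, where $h(\kappa)\to0$ as $\kappa\to0$.

In each such state, $m_b$ is an average of independent bounded variables with mean $\mu u_b+O(\kappa)+o(1)$. After $\sigma_i$ is reversed, $W_b/N$ is likewise such an average, with mean $\tilde a_b+O(\kappa)+o(1)$. By Hoeffding's inequality [19], the events $z_b=1$ and $W_b<(1-\omega)N\tilde a_b$, respectively, have probability at most $e^{-c'N}$. Here $c'>0$ depends on $\omega$ but not on $\kappa$, once $\kappa$ is small.

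Choose $h(\kappa)<c'/2$ and bound the operator norm on the bond by the Hilbert–Schmidt norm. Summing over the $2d$ bonds at $i$ proves Eq. (8).

**Step 3: completing the square.** The projector $S_i$ commutes with $\hat\sigma_i^x$, and

$$
\hat\sigma_i^x=\hat\sigma_i^xP_i+P_i\hat\sigma_i^x-P_i\hat\sigma_i^xP_i+(1-P_i)\hat\sigma_i^x(1-P_i).
$$

With $B_i=S_iQ_i\hat\sigma_i^xP_i$, Eq. (8) therefore gives

$$
\hat\sigma_i^x\le B_i+B_i^\dagger+(1-S_i)+(1-P_i)+Ce^{-cN}.
$$

Since $1-\pi_b\le W_b/(\kappa N)$, the terms $1-S_i$ and $1-P_i$ sum to at most $CW/(\kappa N)$.

Let $A_i=(1-2\omega)N\sum_{b\ni i}\tilde a_b$. Expanding $O^\dagger O\ge0$ for $O=A_i^{1/2}S_iQ_i-\Gamma A_i^{-1/2}B_i$ gives

$$
\Gamma(B_i+B_i^\dagger)\le A_iS_iQ_i+\Gamma^2B_i^\dagger A_i^{-1}B_i\le A_iS_iQ_i+\frac{\Gamma^2}{\Gamma_*^2}\,\frac{g(k_i)}{(1-2\omega)N}.
$$

The last step uses $\hat\sigma_i^xA_i\hat\sigma_i^x=(1-2\omega)N[k_ia_{\rm F}+(2d-k_i)a_{\rm A}]$.

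For neighbors $i,j$ we have $S_iQ_j=0$, because the two projectors impose incompatible conditions on any other bond at $j$. No bond is therefore counted twice in

$$
\sum_iA_iS_iQ_i\le\frac{1-2\omega}{1-\omega}\sum_iS_iQ_i\sum_{b\ni i}W_b\le(1-\omega)W .
$$

Collecting the terms, for large $N$ and with $C$ independent of $\omega$,

$$
\mathcal H\ge\sum_i\mathcal E(k_i)+\frac\omega2W-\frac{C\omega}{N}V. \tag{9}
$$

**Step 4: convexity.** Strict convexity of $g$ gives a $c_0>0$ such that

$$
\sum_i\mathcal E(k_i)\ge V\min(\mathcal E_{\rm F},\mathcal E_{\rm A})+Y+\frac{c_0}N\#\{i:0<k_i<2d\}.
$$

If $z_b=0$ on all bonds at $i$, then $\chi_i=k_i/2d$. The last count is thus at least $G-2Z$. By Eq. (8), $z_b\le2(1-\pi_b)+2e^{-cN}$, so $W\ge\kappa NZ/2-CNVe^{-cN}$. Now subtract Eq. (7) from Eq. (9), with $C\omega\le\epsilon/2$ and $\theta=\omega\kappa/8$. ∎

### 3.2. Path-integral representation

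Let $\ell_i$ be the indicator of $\chi_i>1/2$. Our order parameter is $\rho=V^{-1}\sum_i\ell_i$.

We call a site *mixed* if $G_i\ge1/(4d)$. Any other site has *type* F if $\ell_i=1$ and type A if $\ell_i=0$. All bonds at an F site have $\chi_b>1/2$, and all bonds at an A site have $\chi_b<1/2$. Hence F and A sites are never neighbors.

Let $f$ be a real diagonal operator, and let $\nabla_af$ be its change when spin $a$ is flipped. The Hermitian part of $e^f\mathcal He^{-f}$ has the off-diagonal elements of $\mathcal H$ multiplied by $\cosh\nabla_af$. Therefore

$$
{\rm Re}\big(e^f\mathcal He^{-f}\big)\ge\mathcal H-\Gamma\sum_a(\cosh\nabla_af-1). \tag{10}
$$

Let $\Lambda'$ be one of the $2^d$ cosets of $2\Lambda$, and put $V'=V/2^d$. Apply Lemma 1 with $\epsilon=c_0/(2^{d+3}d)$. Take $f=\lambda G$ or $f=\lambda\sum_{i\in\Lambda'}\chi_i$, with $0\le\lambda\le\zeta N$.

Only species 1 affects $f$. A flip on bond $b$ changes $f$ by at most $4\zeta/\mu$, and by nothing if $z_b=0$. For a small constant $\zeta>0$, the last term of Eq. (10) is thus at most $\theta NZ$, and

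$$
{\rm Re}\big(e^f(\mathcal H-E_0)e^{-f}\big)\ge(c_0G-\epsilon V)/N. \tag{11}
$$

Set $\tau=\zeta N^2/c_0$ and $T=e^{-\tau(\mathcal H-E_0)}$. Let $\Pi_{\rm M}$, $\Pi_{\rm F}$ and $\Pi_{\rm A}$ project onto the configurations in which all sites of $\Lambda'$ are mixed, F and A, respectively. We claim that

$$
\|\Pi_{\rm M}T\|,\ \ \|\Pi_{\rm F}T\Pi_{\rm A}\|\ \le\ e^{-\zeta NV'/(8d)}. \tag{12}
$$

For the first bound, let $\varphi_t=e^{c_0tG/N}e^{-t(\mathcal H-E_0)}\varphi$. For $t\le\tau$, Eq. (11) gives $\frac{d}{dt}\|\varphi_t\|^2\le2\epsilon VN^{-1}\|\varphi_t\|^2$. Hence

$$
\|e^{\zeta NG}T\|\le e^{\epsilon\tau V/N}=e^{\zeta NV'/(8d)} .
$$

The bound follows because $G\ge V'/(4d)$ on the range of $\Pi_{\rm M}$.

For the second bound, take $f=\zeta N\sum_{i\in\Lambda'}\chi_i$. Equation (11) gives $\|e^fTe^{-f}\|\le e^{\zeta NV'/(8d)}$, while $\|\Pi_{\rm F}e^{-f}\|\,\|e^f\Pi_{\rm A}\|\le e^{-\zeta NV'/2}$. This proves Eq. (12).

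We now use the Trotter–Suzuki representation [20] at inverse temperature $2M\tau$. It is a classical Ising model in $d+1$ dimensions. It is symmetric under reflection in any coordinate plane through lattice sites and in any time slice. Given the spins on such a plane and on the opposite plane of the torus, the two halves are independent. The measure is therefore reflection positive.

The chessboard estimate [14] applies when such planes cut the torus into $\mathcal N$ equal blocks, with an even number in each direction. It states that events $\mathcal A_s$ in distinct blocks satisfy

$$
\mathbb P\Big(\bigcap_s\mathcal A_s\Big)\le\prod_s\mathbb P(\mathcal A_s^\#)^{1/\mathcal N},
$$

where $\mathcal A^\#$ is the event that the reflected copy of $\mathcal A$ occurs in every block. The inequality survives the limit of infinite Trotter number.

We use the $\mathcal N=2MV'$ blocks $(i+[-1,1]^d)\times[t\tau,(t+1)\tau]$, with $i\in\Lambda'$ and integer $t$. Call $(i,t)$ *bad* if $i$ is mixed at time $t\tau$, or changes from F to A, or from A to F, between $t\tau$ and $(t+1)\tau$. Since ${\rm Tr}\,T^{2M}\ge1$, each of these three events has $\mathbb P(\mathcal A^\#)$ bounded by one of

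$$
{\rm Tr}(\Pi_{\rm M}T^2)^M\le2^n\|\Pi_{\rm M}T\|^{2M},\qquad {\rm Tr}(\Pi_{\rm F}T\Pi_{\rm A}T)^M\le2^n\|\Pi_{\rm F}T\Pi_{\rm A}\|^{2M}.
$$

Let $M\to\infty$, and from now on let $\mathbb P$ denote the limiting ground-state measure. Any finite set $\mathcal S\subset\Lambda\times\mathbb Z$ has at least $|\mathcal S|/2^d$ points over one coset. Hence

$$
\mathbb P(\text{all points of }\mathcal S\text{ are bad})\le\big(3e^{-\zeta N/(8d)}\big)^{|\mathcal S|/2^d}\le e^{-cN|\mathcal S|}. \tag{13}
$$

To use this we need a geometric fact, whose parity proof follows Timár [21]. Paths have nearest-neighbor steps, and two points are $*$-adjacent if their $\ell^\infty$ distance is 1.

**Lemma 2.** *If a subset $\mathcal S$ of a lattice box meets every path from $v$ to $v'$ in the box, then so does one of its $*$-components.*

*Proof.* We may assume $v\notin\mathcal S$. Let $U$ be the set reachable from $v$ while avoiding $\mathcal S$. Each edge leaving $U$ ends in $\mathcal S$, and we assign it to the component containing that end. A unit square has an even number of such edges, all assigned to one component.

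Cycles in a box are sums of unit squares modulo 2. For each component, the parity of the number of its edges on a path from $v$ to $v'$ is therefore independent of the path. These parities have an odd sum, so one of them is odd. ∎

Let $\Pi_\gamma$ project onto the configurations with $\gamma\le\rho\le1-\gamma$.

**Lemma 3.** *For $N^{-1/2}\le\gamma\le1/4$,*

$$
\langle\Pi_\gamma\rangle\le\|\Pi_\gamma T^L\|^2\le e^{-c\gamma NV}.
$$

*Proof.* Consider the box $\{1,\dots,L\}^d\times\{0,\dots,L-1\}$. Every edge along which $\ell$ changes has a bad endpoint. Let $K$ be the union of the bad $*$-components that meet the slice $t=0$.

Suppose $\ell_i=1$ and $\ell_j=0$ at $t=0$. By Lemma 2, some bad component meets every path between these two points. It meets the paths inside the slice, so it belongs to $K$.

For each such pair and each height $t$, take the path that goes up from $i$ to height $t$, moves to $j$ one coordinate at a time, and comes down. There are $\rho(1-\rho)V^2L$ such paths. A given point lies on at most $VL$ of them for each of the $d+2$ segments. Therefore

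$$
|K|\ge\frac{\rho(1-\rho)V}{d+2}.
$$

The union of $K$ and the slice is $*$-connected, so there are at most $C^{k+V}$ possible sets $K$ of size $k$. By Eq. (13), the probability that $\gamma\le\rho\le1-\gamma$ at $t=0$ is at most

$$
\sum_{k\ge\gamma V/(2d+4)}C^{k+V}e^{-cNk}\le e^{-c\gamma NV}.
$$

Apply the same count to the disjoint boxes starting at $t=0,2L,\dots,2(r-1)L$. For every $r\ge2$ this gives

$$
\langle(\Pi_\gamma T^{2L}\Pi_\gamma)^{r-1}\rangle\le e^{-rc\gamma NV}.
$$

The matrix in parentheses is symmetric with nonnegative entries. It has a nonnegative top eigenvector, which overlaps $\psi_0$. Letting $r\to\infty$ bounds its norm, which is $\|\Pi_\gamma T^L\|^2$. The first inequality of the lemma follows from $T\psi_0=\psi_0$. ∎

### 3.3. First-order transition and energy gap

We prove parts (a)–(c) of Theorem 1 for $\delta'(\Gamma_*)>0$. In the other case F and A exchange roles.

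First consider any unit vector $\varphi$ with $\langle\mathcal H-E_0\rangle_\varphi\le V/N^2$. We claim that

$$
\langle Y\rangle_\varphi=o(V/N),\qquad\langle\bar u\rangle_\varphi=\langle\rho\rangle_\varphi+o(1),\qquad \frac{\langle X\rangle_\varphi}{n}=-\frac{e_{\rm A}'(\Gamma_*)+\delta'(\Gamma_*)\langle\rho\rangle_\varphi}{q}+o(1). \tag{14}
$$

Since $\epsilon$ in Lemma 1 is arbitrary, the first relation holds, and $\langle G\rangle_\varphi$ and $\langle Z\rangle_\varphi$ are $o(V)$. The second then follows from $|k_i/2d-\ell_i|\le G_i+\sum_{b\ni i}z_b$.

For the third, Eq. (5) shows that a decorated spin is excited with average probability $O(1/N)$. If a spin is excited with probability $p$, then $\langle\hat s^x\rangle_\varphi$ differs by at most $4\sqrt p$ from the expectation of its local ground-state value. That value is $\Gamma/R_l$ for a pinned spin and 1 for a free one, and its sum over a cell is $-e_b'$. The system spins contribute only $O(1/N)$ to $\langle X\rangle_\varphi/n$. This proves Eq. (14).

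Let $\Pi$ project onto $\rho>1/2$, and put $w(\Gamma)=\langle\Pi\rangle$. We have

$$
\mathcal E_{\rm F}-\mathcal E_{\rm A}=dN\delta(\Gamma)-\frac{\Gamma_*^2}{2dN}\big(a_{\rm F}^{-1}-a_{\rm A}^{-1}\big). \tag{15}
$$

At the left and right ends of $I$ this is of order $-\sqrt N$ and $+\sqrt N$. By Eq. (14), $w$ is close to 1 and 0 there, respectively. By continuity we can choose $\Gamma_L\in I$ with $w(\Gamma_L)=1/2$.

At this field $1/4\le\langle\rho\rangle\le3/4$, so Eq. (14) forces $\mathcal E_{\rm F}-\mathcal E_{\rm A}=o(1/N)$. Inserting this in Eq. (15) gives the expansion in (a).

Next write Lemma 3 for $\gamma=1/4$ as $\|\Pi_{1/4}T^L\|^2\le e^{-c_1n}$, and put $\xi=e^{-c_1n/2}$. Let $\psi_{\rm F}=\Pi\psi_0$ and $\psi_{\rm A}=(1-\Pi)\psi_0$. One spin flip changes $\rho$ by at most $2/V\le1/4$. Using $(\mathcal H-E_0)\psi_0=0$, we obtain

$$
\langle\psi_{\rm F}|\mathcal H-E_0|\psi_{\rm F}\rangle=\langle\psi_{\rm A}|\mathcal H-E_0|\psi_{\rm A}\rangle=\Gamma\langle\psi_{\rm F}|X|\psi_{\rm A}\rangle\le\Gamma n\langle\Pi_{1/4}\rangle\le\xi. \tag{16}
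$$

At $\Gamma_L$, the vector $\psi_{\rm F}-\psi_{\rm A}$ is normalized and orthogonal to $\psi_0$. It has all the symmetries listed in Section 2.3, since $\rho$ does. Its excitation energy is at most $4\xi$, which is the upper bound in (c).

For the lower bound, note that $\|\mathcal H_{\rm c}\|\le Cn$. By the Trotter formula, all entries of $e^{-\mathcal H}$ lie between $m_-=e^{-Cn}\sinh^n\Gamma$ and $m_+=e^{Cn}\cosh^n\Gamma$. Hopf's inequality [22] bounds the ratio of the two largest eigenvalues of such a matrix by $(m_+-m_-)/(m_++m_-)$. Hence $\Delta\ge m_-/m_+$, and (c) is proved.

We now show that the transition is sharp. For $\Gamma\in I$,

$$
w<\sqrt\xi\ \ \text{ if }\Gamma\ge\Gamma_L+\sqrt\xi,\qquad 1-w<\sqrt\xi\ \ \text{ if }\Gamma\le\Gamma_L-\sqrt\xi. \tag{17}
$$

Suppose the first statement fails at some $\Gamma$. Let $\varphi$ be $\psi_{\rm F}(\Gamma)$ normalized, and let $\varphi'$ be $\psi_{\rm A}(\Gamma_L)$ normalized. By Eq. (16), their excitation energies at their own fields are at most $\sqrt\xi$ and $2\xi$. Lemma 3 gives $\langle\rho\rangle_\varphi\ge3/4-o(1)$ and $\langle\rho\rangle_{\varphi'}\le1/4+o(1)$. By Eq. (14), $\langle X\rangle_{\varphi'}-\langle X\rangle_\varphi\ge cn$.

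Using each vector as a trial state at the other field gives

$$
E_0(\Gamma)\le E_0(\Gamma_L)+2\xi-(\Gamma-\Gamma_L)\langle X\rangle_{\varphi'},
$$

$$
E_0(\Gamma_L)\le E_0(\Gamma)+\sqrt\xi+(\Gamma-\Gamma_L)\langle X\rangle_\varphi .
$$

Their sum yields $cn(\Gamma-\Gamma_L)\le3\sqrt\xi$, a contradiction. The second statement is proved in the same way.

Combining Eq. (17) with Lemma 3 for $\gamma=N^{-1/2}$, we find

$$
\langle\rho\rangle=o(1)\ \ \text{ if }\Gamma\ge\Gamma_L+\sqrt\xi,\qquad\langle\rho\rangle=1-o(1)\ \ \text{ if }\Gamma\le\Gamma_L-\sqrt\xi. \tag{18}
$$

By Eq. (14), the values of $\langle X\rangle/n$ on the two sides differ by $\delta'(\Gamma_*)/q+o(1)$.

The limit $e_\infty$ exists, as for any finite-range periodic Hamiltonian, and it is concave. Hence $\langle X\rangle/n\to-e_\infty'$ wherever the derivative exists. If $\Gamma_L$ had two limit points, this convergence would fail between them. Thus $\Gamma_L$ converges, and $e_\infty'$ has the stated jump at the limit. This completes (a) and (b).

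### 3.4. Correlation function

It remains to prove (d). We define a defect variable $y_b\in[0,1]$ and put $D=\sum_by_b$.

- Inside a window $I$, let $y_b=\big|\chi_b-|u_b|\big|\le z_b$. Lemma 1 gives $\mathcal H-E_0\ge\theta ND-V$.
- Outside the windows, let $y_b$ indicate the bonds with the larger $e_b$, so that $D=D_0$ and Eq. (5) applies. By genericity, $N|\delta|/\Gamma$ exceeds any prescribed constant for such $\Gamma\le cN$, provided $c$ is small and $N$ is large.

Flipping a system spin changes $D$ by at most $2d$, and flipping a decorated spin changes it by $O(1/N)$ inside a window and not at all outside. Fix any $\lambda>0$. In both cases Eq. (10) gives, for small $c$, large $N$ and some $A>0$,

$$
{\rm Re}\big(e^{\lambda D}(\mathcal H-E_0)e^{-\lambda D}\big)\ge A\,(D-V'/4).
$$

The expectation of the left side in $e^{\lambda D}\psi_0$ vanishes. Hence $\langle e^{2\lambda D}(D-V'/4)\rangle\le0$, and so $\mathbb P(D\ge V'/2)\le e^{-\lambda V'/2}$.

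Call a site *misaligned* if one of its bonds has $y_b\ge1/2$. If all sites of $\Lambda'$ are misaligned, then $D\ge V'/2$. The chessboard estimate on one time slice thus bounds the probability that $k$ given sites are misaligned by $e^{-\lambda k/2^{d+1}}$.

Call a site *defective* if it is misaligned or, inside a window, mixed. Together with Eq. (13), we find that $k$ given sites are defective with probability at most $p^k$, where $p$ can be made arbitrarily small.

Let $d\ge2$, and suppose that no defect-free path joins $i$ and $j$ in $\{1,\dots,L\}^d$. By Lemma 2, a $*$-connected set of defective sites separates them. Let $k$ be its size. If $k<L$, the complement of its bounding box is connected, so that box contains $i$ or $j$. For any $k$, therefore, the set comes within $\ell^\infty$ distance $k$ of $i$ or $j$. The probability of this situation is at most

$$
\sum_{k\ge1}2(2k+1)^d(Cp)^k=O(p).
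$$

For neighbors, in any dimension, the probability is at most $2p$.

Outside the windows, every bond of a defect-free path is parallel if $\delta<0$ and antiparallel if $\delta>0$. Inside a window, all sites of the path have one type. Its bonds are then parallel for type F and antiparallel for type A. Since $\mathbb P(\ell_i=1)=\langle\rho\rangle$, Eq. (18) gives both ordering bounds in (d).

Finally we treat strong fields. An Ising model with couplings $K_e$ has two-point function bounded in absolute value by the sum of $\prod\tanh|K_e|$ over self-avoiding walks between the two points [23]. For Trotter step $h$, a bond along the Trotter axis has $\tanh K_e=e^{-2\Gamma h}$. A straight run along this axis thus has total weight at most $\coth(\Gamma h)$, and the last run has weight at most 2.

A spatial step has total weight at most $h\bar J$, where $\bar J\le CN$ is the largest sum of absolute couplings at one spin. Letting $h\to0$ gives

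$$
|\langle\hat\sigma_i^z\hat\sigma_j^z\rangle|\le2\sum_{k\ge|i-j|}(\bar J/\Gamma)^k .
$$

Taking $\Gamma\ge2\bar J$ completes the proof of Theorem 1. ∎

## 4. Consequences for Implementations of Quantum Annealing

We keep the assumptions of Theorem 1 and consider one transition field $\Gamma_L$.

### 4.1. Quantum Monte Carlo method

Take $\Gamma=\Gamma_L$, with the inverse temperature and then the Trotter number sufficiently large. Consider any Markov chain that preserves the path-integral weight and changes at most $V/8$ world lines per step. We measure $\rho$ on a fixed Trotter slice, whose distribution approaches $\psi_0^2$.

One step changes $\rho$ by at most $1/4$. The chain can therefore leave the set $\rho>1/2$ only from $1/2<\rho\le3/4$. The first set has weight close to $1/2$, and the second has weight at most $2e^{-c_1n}$ by Lemma 3.

Start the chain from equilibrium conditioned on $\rho>1/2$. By a union bound, it leaves this set within $t$ steps with probability at most $te^{-cn}$. The same holds for the opposite phase, so equilibration takes $e^{cn}$ steps.

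### 4.2. Real-time dynamics

A small gap only limits adiabatic evolution. The next statement also allows nonadiabatic excitations and non-monotonic schedules.

**Theorem 2.** *Let $\Gamma(t)$, $0\le t\le t_1$, be a continuous, piecewise smooth schedule. Suppose its endpoints lie on opposite sides of $\Gamma_L$, each at distance at least $e^{-cn}$ from it. If the Schrödinger evolution starts in the initial ground state, then it ends in the final ground state with probability at most*

$$
CN^2L\int_0^{t_1}|\dot\Gamma|\,dt+(1+t_1)\,e^{-cn}.
$$

*Proof.* We may assume that the first term is less than 1, so that the schedule stays in $I$. We treat a start on the antiferromagnetic side. For the other side, replace $\Pi$ by $1-\Pi$.

Put $E=c_1n/(4L\tau)$, so that $n/E\le CN^2L$. Fix a smooth function $\phi:\mathbb R\to[0,1]$, supported in $[-1,1]$, with $\phi(0)=1$. Define

$$
\Theta=\phi\big((\mathcal H-E_0)/E\big),\qquad O=\Theta\,\Pi\,\Theta .
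$$

Lemma 3 gives

$$
\|\Pi_{1/4}\Theta\|\le\|\Pi_{1/4}T^L\|\,e^{L\tau E}\le e^{-c_1n/4}.
$$

Since $[\mathcal H,\Pi]=\Pi_{1/4}[\mathcal H,\Pi]\Pi_{1/4}$, it follows that $\|[\mathcal H,O]\|\le2\Gamma ne^{-c_1n/2}$.

We also have $\|\partial_\Gamma(\mathcal H-E_0)\|\le2n$. The Fourier representation of $\phi$ and Duhamel's formula then give $\|\partial_\Gamma O\|\le Cn/E$. The evolving state $\psi(t)$ therefore satisfies

$$
\Big|\frac{d}{dt}\langle O\rangle_{\psi(t)}\Big|\le e^{-cn}+CN^2L\,|\dot\Gamma| .
$$

Initially $\langle O\rangle_\psi=w<\sqrt\xi$, by Eq. (17). At the final time, $\Theta\psi_0=\psi_0$ and Eq. (17) give

$$
|\langle\psi_0|\psi\rangle|^2\le\big(\|\Pi\Theta\psi\|+\|(1-\Pi)\psi_0\|\big)^2\le2\langle O\rangle_\psi+2\sqrt\xi .
$$

Integrating the previous inequality completes the proof. ∎

In particular, consider an interval of width $1/(4CN^2L)$ centered at $\Gamma_L$. No monotonic schedule, however it is optimized, carries the ground state across this interval with probability $1/2$ in a time shorter than $e^{cn}/8$.

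## 5. Conclusion and Future Perspective

We have shown that thermal and quantum fluctuations act differently on decorated bond lattices, although they act similarly on one bond. Cooling connects the antiferromagnet to the ferromagnet through a paramagnet. Lowering a uniform transverse field connects them by a first-order transition, because virtual flips favor sites whose bonds are all parallel or all antiparallel. The gap at this transition is exponentially small in the number of spins, in every dimension and at fixed large $N$.

Three questions remain open. We have not estimated $N_0$, and weakly decorated lattices may behave differently. We have located the change to the strong-field paramagnet only within $cN<\Gamma<CN$, and have not determined its order. Finally, Theorem 2 does not exclude protocols that leave the ground state far from the transition and recover it later, as in Ref. [10].
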